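# A Short Analysis of One-Dimensional Schelling Segregation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Individuals of two types are placed at random on a ring of $n$ nodes. Random pairs of opposite types trade places whenever both are outnumbered within distance $w$. Brandt, Immorlica, Kamath and Kleinberg showed that the final monochromatic runs have average length $O(w^2)$, with an exponential tail. We give a short, self-contained proof, which yields the same conclusions on the optimal scale $w$. It uses no differential equations and no ballot theorem.

## 1 Introduction

Schelling's model [8] shows how a mild preference for neighbors of one's own type can sort a population into homogeneous districts. The first rigorous bound on the size of these districts under the unperturbed dynamics is due to Brandt, Immorlica, Kamath and Kleinberg [4]. They considered a large ring on which each individual wants to belong to the majority within distance $w$. Their theorem says that, with high probability, the process freezes with average run length $O(w^2)$, and that the chance of a random node lying in a run longer than $\lambda w^2$ decays exponentially in $\lambda$.

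We give a simpler proof, which also replaces $w^2$ by $w$ (Theorem 1). The overall plan is that of [4]. A string of $w+1$ equal labels, called a *firewall*, is permanent, so it suffices to find many firewalls of each type. They grow from intervals in which one type has an initial advantage of order $\sqrt w$. The symmetry between the types ensures that the rest of the ring favors neither.

**Our techniques.** Carrying out this plan involves a local difficulty and a global one.

The local difficulty is that a biased interval is attacked at its ends. In [4] the ends are held fixed. This makes each end an almost fair contest, analyzed through a random ordering of the contestants and the ballot theorem, and both ends are shown to hold with probability $\Omega(1/w)$. We let the ends *retreat at constant speed*. The ground just given up is still rich in the favored type, and it gives the current endpoint a drift much larger than the noise. One expectation and a union bound then show that the interval produces a firewall with probability tending to one.

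The global difficulty is that swaps tie distant parts of the ring together. In [4] this is handled by cutting the ring into small cycles, applying Wormald's differential equation method, and censoring certain swaps. We generate the swaps *exactly* from two families of independent Poisson clocks, one for each direction of relabeling. Our local events depend only on a block's own labels and clocks, so disjoint blocks are independent. It remains to check that the two families are read at nearly the same speed, which follows from symmetry and standard concentration bounds.

### 1.1 Related Work

Young [9] and Zhang [10] studied noisy versions of the model, where the long-run outcome is complete segregation. Barmpalias, Elwes and Lewis-Pye [1] analyzed the noiseless ring for tolerances other than $1/2$, quoting [4] for the case treated here.

The linear scale is not a new claim. Immorlica, Kleinberg, Lucier and Zadimoghaddam [7] report an improvement of $O(w^2)$ to $O(w)$ in unpublished work, which we have not seen. Holden and Sheffield [6] obtain a scaling limit of the final configuration on the scale $w$, for the variant in which single individuals change type. They treat the early phase through an integro-differential equation with white noise initial data, and then show that the intervals formed in that phase do not shrink too much. That last step is the closest precedent we know for our retreating interval. Here the retreat begins at time zero, and no continuum limit of the dynamics is needed.

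Besides the overall plan, we take from [4] the estimate on the spread of disagreements in Appendix A, which is a version of their count of "tainted" nodes. The potential in Proposition 2.1 is equivalent to the harmony index of [1]. Our clock construction is a variant of the standard random time change representation of Markov chains [5, Chapter 6]. No result about the Schelling model is assumed.

## 2 Preliminaries

Each node of an $n$-cycle carries a label $x$ or $o$, which we identify with $+1$ and $-1$. The initial labels are independent and uniform. The *neighborhood* $N(i)$ consists of the $2w+1$ nodes within distance $w$ of $i$, and the *bias* of $i$ is the sum of their labels. A node is *unhappy* if its label and its bias have opposite signs.

In each step, called a *proposal*, two nodes are drawn independently and uniformly. They swap labels if one is an unhappy $x$ and the other an unhappy $o$. (Requiring distinct nodes would only remove idle steps.) A configuration is *frozen* if no swap is possible. We write $\sigma_k$ for the configuration after $k$ swaps, and $X_k$ and $O_k$ for its numbers of unhappy $x$'s and unhappy $o$'s.

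A *run* is a maximal interval of equal labels. A *firewall* is an interval of at least $w+1$ equal labels. Its nodes are happy whatever lies outside, so it never changes.

**Proposition 2.1.** *The process makes at most $wn$ swaps, and almost surely reaches a frozen configuration.*

*Proof.* Count the oppositely labeled pairs of nodes at distance at most $w$. There are at most $wn$. Perform a swap one node at a time. The first node disagrees with at least $w+1$ of the other $2w$ nodes in its neighborhood, so relabeling it lowers the count. The second still disagrees with at least $w$, so relabeling it does not raise the count. Finally, unless the configuration is frozen, a proposal succeeds with probability at least $n^{-2}$. ∎

**Clocks.** Give each node two rate-one Poisson processes on $(0,\infty)$, its *$x$-clock* and its *$o$-clock*. All clocks are independent of each other and of $\sigma_0$. We keep a separate reading for each family, starting from $a_0=b_0=0$. If $\sigma_k$ is not frozen, define

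- $a_{k+1}$ as the first time after $a_k$ at which the $x$-clock of an unhappy $o$ of $\sigma_k$ rings;
- $b_{k+1}$ as the first time after $b_k$ at which the $o$-clock of an unhappy $x$ of $\sigma_k$ rings.

Swap these two nodes to obtain $\sigma_{k+1}$.

At each stage the unread parts of the clocks are fresh Poisson processes. The two nodes are therefore uniform among the unhappy nodes of their types, independently of each other and of the waiting times. Hence $(\sigma_k)$ has exactly the law of the original sequence of swaps. Moreover, given the whole sequence $(\sigma_k)$, the increments $a_{k+1}-a_k$ and $b_{k+1}-b_k$ are independent exponential variables with means $1/O_k$ and $1/X_k$.

**Standard tools.** An event holds *with overwhelming probability* (w.o.p.) if it fails with probability at most $e^{-\gamma n}$ for all large $n$, where $\gamma>0$ may depend on $w$ and other fixed parameters. We use three textbook inequalities (see, e.g., [3]).

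- *Chernoff.* A sum of $O(n)$ independent Bernoulli variables, or of $O(n)$ independent signed exponential variables with bounded means, is w.o.p. within $\alpha n$ of its mean, for any fixed $\alpha>0$.
- *Azuma.* A martingale with $r$ increments, each at most $L$ in absolute value, ends more than $z$ from its start with probability at most $2\exp(-z^2/(2rL^2))$.
- *Bernstein.* If a sum of independent $\pm1$-valued variables has mean $\mu>0$ and variance at most $V$, then it is nonpositive with probability at most $\exp(-\mu^2/(2V+2\mu))$.

We write $z_+=\max\{z,0\}$.

## 3 Analysis

Set
$$T=2\ln(w+1),\qquad \varepsilon=1/w.$$
We follow the process only until the clock readings reach $T$. Let $\mathrm{Sync}$ be the event that

> for every $k$ with $a_k<T$, the configuration $\sigma_k$ is not frozen and $|b_{k+1}-a_k|\le\varepsilon$,

and that the same holds with $a$ and $b$ exchanged. The only global fact we need is the following, proved in Section 3.2.

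**Proposition 3.1.** *For every fixed $w$, the event $\mathrm{Sync}$ holds w.o.p.*

### 3.1 Bounding run lengths

**A retreating interval.** A *block* is an interval of $5w$ nodes. Number them $1,\dots,5w$ and call $\{2w,\dots,3w\}$ the *core*. Give node $j$ the *deadline*
$$d_j=T\Big(1-\frac{\operatorname{dist}(j,\text{core})}{w}\Big)_+,$$
and say that $j$ is *guarded* at time $t$ if $t<d_j$. For $0\le t<T$, the guarded nodes form a shrinking interval that contains the core. They all satisfy $w<j<4w$, so their neighborhoods lie in the block.

We aim to show that guarded nodes have positive bias. If so, a node obeys its $x$-clock and ignores its $o$-clock until its deadline. After the deadline we assume the worst. This suggests the next definition, in which $\varepsilon$ allows for the gap between the two readings.

**Definition 1.** Node $j$ is *secure* at time $t$ if

1. $\sigma_0(j)=x$, or the $x$-clock of $j$ rings by time $\min\{t,d_j\}$; and
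2. the $o$-clock of $j$ does not ring in the possibly empty interval $[d_j-\varepsilon,\ t+2\varepsilon]$.

**Definition 2.** A block is *$x$-good* if its core is already an $x$-firewall in $\sigma_0$, or if both of the following hold.

- (G1) For every multiple $t$ of $\varepsilon$ in $[0,T)$ and every node $i$ guarded at time $t$, a majority of $N(i)$ is secure at time $t$.
- (G2) The $x$-clock of every core node rings before time $T$.

Exchanging $x$ and $o$ defines *$o$-good* blocks, and the next two propositions apply to them by symmetry. Whether a block is good depends only on its own initial labels and clocks.

**Proposition 3.2.** *There is an absolute constant $q\in(0,1)$ such that, for every $w$, a block is $x$-good with probability at least $q$.*

*Proof.* The core starts as an $x$-firewall with probability $2^{-w-1}$, so we may assume that $w$ is large.

Let $S_k$ be the sum of the first $k$ initial labels of the block. By Donsker's theorem [2], the linear interpolation of $u\mapsto S_{uw}/\sqrt w$ converges in law, in the uniform norm on $[0,5]$, to Brownian motion $W$. The open event $\sup_{u\le5}|W(u)-2u|<1$ has positive probability. So with probability $\Omega(1)$ we have $|S_k-2k/\sqrt w|<\sqrt w$ for all $k\le 5w$. In that case every node $i$ with $w<i<4w$ has initial bias
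$$S_{i+w}-S_{i-w-1}\ge\sqrt w .$$
Fix such initial labels. We show that (G1) and (G2) then hold with probability $1-o(1)$ as $w\to\infty$. Condition (G2) fails with probability at most $(w+1)e^{-T}=1/(w+1)$.

For (G1), fix $t$ and a node $i$ guarded at time $t$. Let $Y_j=1$ if $j$ is secure at time $t$, and $Y_j=-1$ otherwise. These variables are independent, and we need $\sum_{j\in N(i)}Y_j>0$. Put
$$p=1-e^{-t},\qquad \ell_j=(t-d_j)_+ .$$
The two conditions in Definition 1 concern time intervals of length $t-\ell_j$ and at most $\ell_j+3\varepsilon$. Hence
$$\Pr[Y_j=1]\ \ge\ \Big(1-\frac{1-\sigma_0(j)}2\,e^{-(t-\ell_j)}\Big)e^{-\ell_j}-3\varepsilon .$$
Since $e^{-\ell_j}-e^{-t}\ge(p-\ell_j)_+$, this gives
$$\mathbf E\,Y_j\ \ge\ (1-p)\,\sigma_0(j)-p+2(p-\ell_j)_+-6\varepsilon. \tag{1}$$

The guarded interval contains $i$ and has at least $w+1$ nodes. So $N(i)$ contains $w+1$ consecutive guarded nodes, and these have $\ell_j=0$. List the other $w$ nodes of $N(i)$ by increasing distance from them. The $r$-th is at distance at most $r$, so it has $\ell_j\le rT/w$. Summing (1) and bounding the sum over $r$ below by an integral, we get
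$$\mu:=\sum_{j\in N(i)}\mathbf E\,Y_j\ \ge\ (1-p)\sqrt w+2\sum_{r=0}^{w}\Big(p-\frac{rT}{w}\Big)_+-19\ \ge\ (1-p)\sqrt w+\frac{wp^2}{T}-19 .$$
The term $wp^2/T$ is the gain from retreating.

Next, $Y_j=\sigma_0(j)$ unless a clock of $j$ rings by time $t+2\varepsilon$, which has probability at most $2(p+2\varepsilon)$. The variance of $\sum_{j\in N(i)}Y_j$ is therefore at most $V=24wp+48$. There are two cases.

- If $p\le w^{-1/4}$, then $\mu=\Omega(\sqrt w)$ and $V=O(w^{3/4})$.
- If $p>w^{-1/4}$, then $\mu=\Omega(wp^2/T)$ and $V=O(wp)$.

In both cases $\mu$ and $\mu^2/V$ are $\Omega(w^{1/4}/T^2)$. By Bernstein's inequality, the sum is nonpositive with probability at most $\exp(-\Omega(w^{1/4}/T^2))$. A union bound over the $O(w^2T)$ pairs $(i,t)$ completes the proof. ∎

**From good blocks to firewalls.** The next step is deterministic.

**Proposition 3.3.** *On the event $\mathrm{Sync}$, the core of every $x$-good block becomes an $x$-firewall.*

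*Proof.* We may assume (G1) and (G2). Let $k^*$ be the first index with $a_{k^*}\ge T$. It exists by $\mathrm{Sync}$ and Proposition 2.1. We prove the following by induction on $k<k^*$.

> $H(k)$: every node guarded at time $a_k$ has positive bias in $\sigma_k$.

Let $k\le k^*$, and suppose that $H(m)$ holds for all $m<k$. Each node $j$ of the block then has two properties.

(a) *If its $x$-clock rings at a time $s\le\min\{a_k,d_j\}$, then $j$ is labeled $x$ in one of $\sigma_0,\dots,\sigma_k$.* Indeed, choose $m<k$ with $a_m<s\le a_{m+1}$. By $H(m)$, node $j$ has positive bias in $\sigma_m$. Either it is already an $x$, or it is an unhappy $o$ and this ring selects it for the next swap.

(b) *If $j$ changes from $x$ to $o$ between $\sigma_m$ and $\sigma_{m+1}$, where $m<k$, then $d_j\le a_m$ and its $o$-clock rings within $\varepsilon$ of $a_m$.* Indeed, $j$ has negative bias in $\sigma_m$, so by $H(m)$ it is not guarded at time $a_m$. Its $o$-clock rings at $b_{m+1}$, and $\mathrm{Sync}$ applies.

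If $k<k^*$, let $t$ be the multiple of $\varepsilon$ with $t\le a_k<t+\varepsilon$, and let $j$ be secure at time $t$. By (a), it is labeled $x$ in one of $\sigma_0,\dots,\sigma_k$. By (b), a change to $o$ in the first $k$ swaps would require a ring of its $o$-clock in $[d_j-\varepsilon,t+2\varepsilon]$, and there is none. So every node secure at time $t$ is an $x$ in $\sigma_k$. Nodes guarded at time $a_k$ are also guarded at time $t$, so (G1) gives $H(k)$.

Finally take $k=k^*$. A core node has deadline $T$. It is labeled $x$ at some stage by (a) and (G2), and it keeps that label by (b). Thus the core is an $x$-firewall in $\sigma_{k^*}$. ∎

We can now prove the main theorem. Let $F(\ell)$ be the fraction of nodes that lie in runs longer than $\ell$ in the frozen configuration. This is the probability that a randomly selected node of that configuration lies in such a run.

**Theorem 1.** *There are absolute constants $C$ and $c<1$, and a function $n_0$, such that the following holds for all $w\ge1$ and $n\ge n_0(w)$. The process almost surely freezes after finitely many steps. With probability $1-O(w/n)$, the frozen configuration has average run length $O(w)$ and satisfies*
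$$F(\lambda w)\le C\,c^{\lambda}\qquad\text{for all }\lambda>0 .$$

*Proof.* The process freezes by Proposition 2.1. Divide the ring into $M=\lfloor n/(10w)\rfloor$ segments of between $10w$ and $20w$ nodes, and fix two disjoint blocks in each. Call a segment *mixed* if its first block is $x$-good and its second is $o$-good. By Proposition 3.2, segments are unmixed independently, each with probability at most $\rho=1-q^2$.

For $1\le k<M$, let $Z_k$ be the fraction of the $M$ strings of $k$ consecutive segments that contain no mixed segment. Then $\mathbf E Z_k\le\rho^k$. Each string meets fewer than $2k$ strings, so $\operatorname{Var}Z_k\le 2k\rho^k/M$. By Chebyshev's inequality,
$$\Pr\big[Z_k>2\rho^{k/4}\text{ for some }k\big]\ \le\ \sum_{k\ge1}\frac{2k\rho^{k/2}}{M}=O(w/n).$$

Suppose that $\mathrm{Sync}$ holds. By Proposition 3.3, no final run contains a mixed segment. If the run of a node is longer than $60wk\ge 20w(2k+1)$, it contains the $k$ segments immediately before, or the $k$ immediately after, that node's segment. This can happen for the nodes of at most $2MZ_k$ segments. Each segment has at most $2n/M$ nodes, so
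$$F(60wk)\le 4Z_k. \tag{2}$$

By Proposition 3.1, with probability $1-O(w/n)$ we therefore have $F(60wk)\le8\rho^{k/4}$ for every integer $k\ge0$, the cases $k=0$ and $k\ge M$ being trivial. Taking $k=\lfloor\lambda/60\rfloor$ gives the tail bound, with $c=\rho^{1/240}$ and $C=8\rho^{-1/4}$.

The run containing a random node has mean length $\int_0^\infty F(\ell)\,d\ell=O(w)$. By the Cauchy–Schwarz inequality, the unweighted average over runs is no larger. ∎

To recover the form of the bound in [4], note that $F(\lambda w^2)\le Cc^{\lambda w}\le(\sqrt c\,)^{\lambda}$ as soon as $\lambda w$ exceeds an absolute constant. A prefactor or a cutoff for small $\lambda$ must be understood in [4] as well, since $F(\ell)=1$ for $\ell<1$.

One may also average over the process. Taking expectations in (2) gives $\mathbf E F(\lambda w)\le Cc^\lambda+e^{-\gamma n}$, where $\gamma=\gamma(w)>0$ and the last term accounts for the failure of $\mathrm{Sync}$. Runs have length at most $n$, so for $n\ge n_0(w)$ the expected length of the run containing a given node is also $O(w)$.

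### 3.2 Bounding the gap between the clocks

It remains to prove Proposition 3.1. The two readings advance by steps of mean $1/O_k$ and $1/X_k$, so we need these counts to be large and nearly equal. Near equality comes from the following lemma. It holds because the difference of the counts has mean zero and no single random choice has much influence on it. The calculation is in Appendix A.

**Lemma 3.4.** *Fix $w$ and $\kappa,\eta>0$. W.o.p., the numbers of unhappy $x$'s and unhappy $o$'s differ by at most $\eta n$ throughout the first $\kappa n$ proposals.*

*Proof of Proposition 3.1.*

*The counts are large.* Take $\lfloor n/(2w+1)\rfloor$ disjoint neighborhoods. Independently, each has a positive probability, depending only on $w$, that its center starts as an unhappy $x$ and none of its clocks rings by time $T+1$. The same is true for $o$. By Chernoff's bound there is $\delta=\delta(w)\in(0,1/2)$ such that, w.o.p.,
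$$\min\{X_k,O_k\}\ge\delta n\quad\text{whenever }\max\{a_k,b_k\}\le T+1. \tag{3}$$
Let $K$ be the first index with $\min\{X_K,O_K\}<\delta n$. By Proposition 2.1 it exists, and $K\le wn$.

*The counts are nearly equal.* Until $\sigma_K$ is reached, each proposal succeeds with conditional probability at least $2\delta^2$. By Chernoff's bound, $\sigma_K$ is w.o.p. reached within $wn/\delta^2$ proposals. Lemma 3.4, with $\kappa=w/\delta^2$ and $\eta=\varepsilon\delta^2/(4w)$, now shows that w.o.p.
$$|X_k-O_k|\le\eta n\quad\text{for all }k<K. \tag{4}$$
This statement concerns only the sequence $(\sigma_k)$, so it also holds w.o.p. in the clock construction.

*The readings stay close.* Condition on a sequence $(\sigma_k)$ satisfying (4). For $k<K$ and large $n$, the conditional mean of $b_{k+1}-a_k$ has absolute value at most
$$\frac1{X_k}+\sum_{m<k}\Big|\frac1{X_m}-\frac1{O_m}\Big|\ \le\ \frac1{\delta n}+wn\cdot\frac{\eta n}{(\delta n)^2}\ \le\ \frac\varepsilon2 .$$
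Also, $n(b_{k+1}-a_k)$ is a signed sum of at most $2wn$ independent exponential variables with means at most $1/\delta$. Chernoff's bound and a union bound over $k$ show that, w.o.p.,
$$|b_{k+1}-a_k|\le\varepsilon\quad\text{for all }k<K. \tag{5}$$

Removing the conditioning, (3) and (5) hold together w.o.p. They force $a_K\ge T$: otherwise (5) would give $b_K\le T+1$, and (3) would contradict the definition of $K$. Hence every $k$ with $a_k<T$ satisfies $k<K$, so $\sigma_k$ is not frozen and (5) applies. The other half of $\mathrm{Sync}$ follows by symmetry. ∎

## 4 Open Questions

As in [4], the ring must be very large compared with the window, here because the constant in Appendix A grows rapidly with $w$. Does Theorem 1 hold when $n$ is only polynomial in $w$? Relatedly, can the term $e^{-\gamma n}$ be dropped from the bound on $\mathbf E F(\lambda w)$? Both questions seem to call for a proof that an imbalance between the types corrects itself, whereas we show only that it is unlikely to arise.

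## A Deferred Proof

*Proof of Lemma 3.4.* Fix $m\le\kappa n$, and let $D$ be the number of unhappy $x$'s minus the number of unhappy $o$'s after $m$ proposals. Exchanging the two labels shows that $\mathbf E D=0$. The variable $D$ is a function of $n+m$ independent inputs: the initial labels, followed by the proposals. We bound the increments of the Doob martingale that reveals them in this order.

Run two copies of the process that share fixed values of the inputs before a given one, differ in that input, and share the same random later inputs. The changed input makes the configurations disagree at no more than four nodes.

Suppose that the copies disagree at $h$ nodes before some later proposal. At most $3wh$ nodes have a disagreement in their neighborhood. A proposal that avoids these nodes acts identically in both copies. A proposal meets them with probability at most $6wh/n$, and then it creates at most two new disagreements. So each proposal multiplies the expected number of disagreements by at most $1+12w/n$, and at the end this expectation is at most $4e^{12w\kappa}$.

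Changing one label of a configuration changes the difference of the unhappy counts by at most $6w$. The martingale increments are therefore bounded by $L=24w\,e^{12w\kappa}$, which does not depend on $n$. Azuma's inequality gives
$$\Pr\big[|D|>\eta n\big]\le 2\exp\Big(-\frac{\eta^2 n}{2(1+\kappa)L^2}\Big),$$
and a union bound over $m\le\kappa n$ finishes the proof. ∎
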